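\documentclass[12pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hspace*{\fill}$\Box$\endtrivlist}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Existence and unicity of Picard--Vessiot fields\\ for arbitrary families of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an ordered differential field with real closed constants, every family of differential modules, of any cardinality, has a unique Picard--Vessiot field to which the ordering extends. The same holds for logarithmic equations on arbitrary algebraic groups. We determine exactly the fields of constants over which the analogous existence statement holds, and those over which the analogous unicity statement holds for differential modules. Over $\mathbb{Q}_p$, existence holds but unicity fails.
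\end{abstract}

\section{Introduction}

All fields have characteristic zero. Throughout, $K$ is a differential field and $k$ is its field of constants. We write $C_E$ for the constants of a differential field $E$. An {\it equation} over $K$ is a pair $(H,a)$, where $H$ is a connected algebraic group over $k$ and $a\in K\otimes_k\Lie(H)$. A {\it solution} in a differential field $E\supset K$ is a point $g\in H(E)$ with logarithmic derivative $g'g^{-1}=a$. The other solutions in $E$ are then the $gc$ with $c\in H(C_E)$. A {\it splitting field} for a family $(H_j,a_j)_{j\in J}$ is a differential field $L\supset K$ such that:\\
(a) each $(H_j,a_j)$ has a solution $g_j\in H_j(L)$,\\
(b) the points $g_j$ generate $L$ over $K$,\\
(c) $C_L=k$.\\
For $H={\rm GL}_d$, an equation is a differential module and a solution is a fundamental matrix. A splitting field for a family of modules is called a {\it Picard--Vessiot field}. Isomorphisms of splitting fields are $K$-linear and differential.

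Crespo, Hajto and van der Put \cite{CHP1} proved that, for real closed $k$, two real Picard--Vessiot fields of one module are isomorphic if they have orderings which agree on $K$. In \cite{CHP2} they also treat existence and the $p$-adic case. Kamensky and Pillay \cite{KP} extended these results to one equation on any algebraic group and to more general constants; see also \cite{GGO,BCPP}. For infinite families, the existence and unicity theorems known to us require $k$ to be algebraically closed \cite{Ma,De,Wi}. Our first result is:

\begin{theorem}\label{real}
Let $k$ be real closed and let $\tau$ be an ordering of $K$. Every family of equations over $K$ has a splitting field to which $\tau$ extends. Any two such splitting fields are isomorphic.
\end{theorem}

For general $k$, the role of $\tau$ is played, as in \cite{KP}, by an elementary extension $\Omega$ of the field $k$ which contains $K$. No differentiation on $\Omega$ is given. An extension $L$ of $K$ is {\it compatible} (with $\Omega$) if it has a $K$-linear field embedding into an elementary extension of $\Omega$. If $k$ is real closed and $\Omega$ is the real closure of $(K,\tau)$, this means that $\tau$ extends to $L$.

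We say that {\it existence holds over $k$} if, for all such $K$ and $\Omega$, every family has a compatible splitting field. {\it Unicity holds over $k$} if any two compatible splitting fields of a family are always isomorphic.

The field $k$ is {\it bounded} if it has finitely many extensions of each degree. An abelian group $A$ will be called {\it complete} if $A\to\varprojlim_n A/nA$ is surjective; injectivity is not required. For a finite extension $\ell/k$, let $R_\ell$ be the Weil restriction of $\mathbb{G}_{m,\ell}$ to $k$. A {\it norm subgroup} of $\ell^*=R_\ell(k)$ is a group $f(N(k))$, where $f:N\to R_\ell$ is a homomorphism of linear algebraic groups over $k$. Examples are the $n$th powers and the norms from a finite extension of $\ell$. A family of sets is {\it centred} if each finite subfamily has a common element.

\begin{theorem}\label{linear}
Let $k$ be any field of characteristic zero, and consider families of differential modules.\\
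{\rm (1)} Existence holds over $k$ if and only if $k$ is bounded. For unbounded $k$ it already fails for a single module.\\
{\rm (2)} Unicity holds over $k$ if and only if, for every finite extension $\ell/k$, every centred family of cosets of norm subgroups of $\ell^*$ has a common element.\\
{\rm (3)} For bounded $k$, unicity holds if and only if $\ell^*$ is complete for every finite extension $\ell/k$.
\end{theorem}

\begin{theorem}\label{general}
Consider families of arbitrary equations. Existence holds over $k$ if and only if $k$ is bounded and $H(k)$ is Zariski dense in $H$ for every connected algebraic group $H$ over $k$. In that case, unicity holds if and only if $\ell^*$ and $A(k)$ are complete for all finite extensions $\ell/k$ and all abelian varieties $A$ over $k$.
\end{theorem}

\begin{remarks}{\rm
(1). The density condition holds if $k$ is large in the sense of \cite{Po}, for instance real closed or $p$-adically closed. For connected linear groups it holds over every $k$ (\cite{Bo}, 18.3).

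(2). For a single equation, unicity over every $k$ and existence over bounded large $k$ are due to Kamensky and Pillay. Largeness is not needed for linear equations; see \cite{BCPP}, Fact 1.9 and Remark 1.10. What is added here is the passage to arbitrary families and the necessity of the conditions.

(3). This passage is not a formal limit argument, because isomorphisms need not extend from one finite subfamily to a larger one. For example, the automorphism $e^z\mapsto -e^z$ of $\mathbb{R}(z,e^z)$ does not extend to $\mathbb{R}(z,e^{z/2})$. Indeed, the $p$-adic unicity theorem of \cite{CHP2} is false for countable families (see \S 3).}\hfill$\Box$
\end{remarks}

Besides the structure theory of algebraic groups and elementary model theory, the proofs use the following two results.

\begin{proposition}[{\rm \cite{Ko}, Chapter VI}]\label{kolchin}
Let $k$ be algebraically closed and let $\hat K$ be a differential closure of $K$, so that $C_{\hat K}=k$. Every equation $(H,a)$ has a solution $g\in H(\hat K)$. The map $\sigma\mapsto g^{-1}\sigma(g)$ identifies the group of differential automorphisms of $K(g)/K$ with $G(k)$, for a closed subgroup $G\subset H$. The fixed field of this group is $K$.
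\end{proposition}

\begin{proposition}[{\rm Borel--Serre; \cite{Se}, III.4.4, Theorem 5}]\label{serre}
Let $k$ be bounded, $H$ an algebraic group over $k$, not necessarily linear, and $Y$ a homogeneous space of $H$ over $k$. Then $H(k)$ has finitely many orbits on $Y(k)$. In particular, if $f:N\to H$ is a surjective homomorphism, then $f(N(k))$ has finite index in $H(k)$.
\end{proposition}

The main step is to classify splitting fields by the orbits of $\prod_jH_j(k)$ on an inverse limit of homogeneous spaces. These spaces are a geometric form of the set of objects of the Galois groupoid in \cite{KP}. We then add one equation at a time by Zorn's lemma, as Deligne \cite{De} does for fibre functors over an algebraically closed field. The compactness notion of \S 2.3 is modelled on the coset topology of Hochschild and Mostow \cite{HM}, which Wibmer \cite{Wi} applied to torsors over algebraically closed fields.

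\section{The proofs of Theorems \ref{real}, \ref{linear} and \ref{general}}

\subsection{Reduction to homogeneous spaces}

Groups act on the right. We use freely that two differential field extensions of $K$ embed over $K$ into a third one.

\begin{proposition}\label{space}
For an equation $(H,a)$ there are a homogeneous space $Y$ of $H$ over $k$ and a point $y\in Y(K)$ with the following properties.\\
{\rm (i)} $yg\in Y(C_E)$ for every solution $g\in H(E)$.\\
{\rm (ii)} If $(\tilde Y,\tilde y)$ is another pair satisfying {\rm (i)}, there is a unique equivariant $k$-morphism $Y\to\tilde Y$ sending $y$ to $\tilde y$.\\
{\rm (iii)} For $b\in Y(k)$, the $K$-variety $P_b=\{x\in H_K\mid yx=b\}$ is integral. Its function field $L_b$ has a unique differentiation, extending that of $K$, for which the generic point is a solution. Its field of constants is $k$.\\
{\rm (iv)} Every solution $g$ with $yg=b\in Y(k)$ is a generic point of $P_b$. Hence $K(g)\cong L_b$.
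\end{proposition}

\begin{proof}
Suppose first that $k$ is algebraically closed, and take $g$ and $G$ as in Proposition \ref{kolchin}. Put $Y=G\backslash H$, with base point $o$, and $y=og^{-1}$. All differential automorphisms of $K(g)/K$ fix $y$, so $y\in Y(K)$. In a common extension, any other solution is $gc$ with $c$ constant, and $ygc=oc$ is constant. This proves (i).

For (ii), put $\tilde b=\tilde yg\in\tilde Y(k)$. Applying the automorphisms of $K(g)/K$ shows that $G$ fixes $\tilde b$. The required morphism is $oh\mapsto\tilde bh$. It is unique because $Y$ is homogeneous.

For (iii), write $b=oh$ with $h\in H(k)$. Over $K(g)$, the smooth variety $P_b$ becomes $gGh$. The conjugates of the solution $gh$ form the dense subset $gG(k)h$. Therefore $P_b$ is the locus of $gh$ over $K$, and $L_b=K(g)$. The equation determines the differentiation.

For (iv), let $V\subset P_b$ be the locus over $K$ of the given solution. Since $\hat K$ is existentially closed, $V(\hat K)$ contains a solution. It has the form $gc$ with $c\in H(k)$ and $oc=b$. Thus it is conjugate to $gh$, and $V=P_b$.

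For general $k$, apply the above to the field $K\bar k=K\otimes_k\bar k$, whose constants are $\bar k$. The resulting pair is defined over a finite extension of $k$. Its conjugates under ${\rm Gal}(\bar k/k)$ also satisfy (i) and (ii), so each is uniquely isomorphic to it. These isomorphisms form a descent datum, which is effective because homogeneous spaces are quasi-projective. We obtain $(Y,y)$ over $k$.

Properties (i) and (iv) follow by enlarging $E$ to contain $K\bar k$. Property (ii) descends by uniqueness. Finally, $P_b$ is integral because it is so over $K\bar k$. The field $L_b$ is generated by a solution, so it is a differential subfield of the field $L_b\otimes_k\bar k$. The latter has constants $\bar k$, and hence $C_{L_b}=k$.
\end{proof}

Fix a family $(H_j,a_j)_{j\in J}$. The letters $S,S'$ denote finite subsets of $J$. Let $(H_S,a_S)$ be the product of the equations indexed by $S$, and let $(Y_S,y_S)$ be its pair. For $S\subset S'$, property (ii) gives an equivariant map $Y_{S'}\to Y_S$ sending $y_{S'}$ to $y_S$. These maps form an inverse system.

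\begin{lemma}\label{fibre}
For $j\notin S$, the group $H_j$ acts transitively on the geometric fibres of $Y_{S\cup\{j\}}\to Y_S$.
\end{lemma}

\begin{proof}
We may assume $k=\bar k$. Choose a solution $(g,g_j)\in(H_S\times H_j)(\hat K)$. Let $G'$ and $G$ be the groups attached to $(g,g_j)$ and to $g$. The loci of these points over $K$ are $(g,g_j)G'$ and $gG$. The first dominates the second, so $G'$ projects onto $G$. The fibre over the base point is $G'\backslash(G\times H_j)$, on which $H_j$ is therefore transitive. The other fibres are translates of this one, and $H_j$ is normal.
\end{proof}

\begin{proposition}\label{classify}
The isomorphism classes of splitting fields correspond bijectively to the orbits of $\prod_{j\in J}H_j(k)$ on $\varprojlim Y_S(k)$. The field attached to $b=(b_S)$ is $L_b=\varinjlim L_{b_S}$.
\end{proposition}

\begin{proof}
For $S\subset S'$, the generic point of $P_{b_{S'}}$ projects to a solution lying on $P_{b_S}$. By (iv), this gives an embedding $L_{b_S}\to L_{b_{S'}}$. By (iii), the limit $L_b$ is a splitting field.

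Conversely, let $L$ be a splitting field with solutions $g=(g_j)$. Then $b_S=y_Sg_S$ defines an element $b$ of the inverse limit, and $L\cong L_b$ by (iv). The other choices of solutions are the $gh$ with $h\in\prod H_j(k)$, and they give the elements $bh$.
\end{proof}

Now fix $\Omega$, and put $O_S=Y_S(k)\cap y_SH_S(\Omega)$. These sets form an inverse system.

\begin{lemma}\label{compat}
{\rm (a)} A directed union $L$ of function fields of integral $K$-varieties $P$ is compatible if and only if every nonempty open subset of each $P$ has an $\Omega$-point.\\
{\rm (b)} The set $O_S$ is empty or a single $H_S(k)$-orbit.\\
{\rm (c)} If $L_b$ is compatible, then $b\in\varprojlim O_S$. The converse holds if every connected closed subgroup of each $H_S$ has dense $k$-points.
\end{lemma}

\begin{proof}
(a). If $L$ is compatible, the open sets have points in an elementary extension of $\Omega$, hence in $\Omega$. Conversely, the condition gives a $K$-homomorphism to $\Omega$ from every finitely generated $K$-subalgebra of $L$. The compactness theorem of logic then gives the embedding.

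(b). For $b,\tilde b\in O_S$, the $k$-variety $\{h\in H_S\mid bh=\tilde b\}$ has an $\Omega$-point, hence a $k$-point.

(c). We have $b_S\in O_S$ exactly when $P=P_{b_S}$ has an $\Omega$-point. So the first assertion follows from (a). Conversely, let $x\in P(\Omega)$ and let $G$ be the stabilizer of $b_S$. Then $xG^\circ(k)$ is dense in a component of $P_\Omega=xG_\Omega$. Every component of $P_\Omega$ dominates the integral variety $P$, so (a) applies.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
Suppose that $k$ is bounded and that every connected closed subgroup of each $H_S$ has dense $k$-points. Then every compatible splitting field of a subfamily is contained in a compatible splitting field of the whole family. In particular, the latter exists.
\end{proposition}

\begin{proof}
By Proposition \ref{serre}, $Y_S(k)$ is a finite union of orbits $c_iH_S(k)$. This is a first order statement with parameters in $k$, so $Y_S(\Omega)=\bigcup c_iH_S(\Omega)$. Since $y_S\in Y_S(\Omega)$, the set $O_S$ is nonempty. By Lemma \ref{compat}(b) and the surjectivity of $H_{S'}(k)\to H_S(k)$, all maps $O_{S'}\to O_S$ are surjective.

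Consider the pairs $(I,b)$ with $I\subset J$ and $b\in\varprojlim_{S\subset I}O_S$. The given splitting field provides such a pair. By Zorn's lemma it extends to a maximal pair $(I,b)$. By Lemma \ref{compat}(c), it suffices to show that $I=J$.

Suppose that $j\in J\setminus I$. For $S\subset I$, let $Z_S$ be the fibre of $Y_{S\cup\{j\}}\to Y_S$ over $b_S$. By Lemma \ref{fibre}, the $Z_S$ form an inverse system of homogeneous spaces of the single group $H_j$. Choose $S_0$ such that the geometric stabilizers of $Z_{S_0}$ have minimal dimension and, subject to this, the minimal number of components. For $S\supset S_0$, the stabilizer of a point of $Z_S$ is contained in that of its image in $Z_{S_0}$, so the two are equal. Thus $Z_S\to Z_{S_0}$ is an isomorphism. We identify all these spaces with $Z=Z_{S_0}$.

For $S_0\subset S\subset I$, put $D_S=Z_S(k)\cap O_{S\cup\{j\}}\subset Z(k)$. This set is nonempty because $O_{S\cup\{j\}}\to O_S$ is surjective. It is stable under $H_j(k)$, and it decreases as $S$ grows. Since $H_j(k)$ has finitely many orbits on $Z(k)$, the $D_S$ have a common point. This point extends $b$ to $I\cup\{j\}$, contradicting maximality.
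\end{proof}

\subsection{Cosets and unicity}

Let $\cC$ be either the class of linear algebraic groups over $k$ or the class of all algebraic groups over $k$. In this subsection all algebraic groups belong to $\cC$. They need not be connected.

A {\it coset} in $H(k)$ is a set $f(N(k))x$, where $f:N\to H$ is a homomorphism and $x\in H(k)$. Translates of cosets, and their images under homomorphisms, are cosets. So are preimages and finite intersections, when nonempty: choose a point in them and use a fibre product. We call $H$ {\it compact} if every centred family of cosets in $H(k)$ has a common point. For the class of linear groups, the condition in Theorem \ref{linear}(2) says that all $R_\ell$ are compact.

\begin{lemma}\label{tych}
Let $H_j$, $j\in J$, be compact groups. Suppose that cosets $T_S\subset H_S(k)$ are given such that $T_{S'}$ projects into $T_S$ for $S\subset S'$. Then there is $h\in\prod_jH_j(k)$ with $h_S\in T_S$ for all $S$.
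\end{lemma}

\begin{proof}
For $I\subset J$, call $h\in\prod_{i\in I}H_i(k)$ extendable if every $T_S$ contains an element which agrees with $h$ on $S\cap I$. The empty tuple is extendable. So is the union of a chain of extendable tuples, since each $S$ is finite. Take a maximal extendable $h$, and suppose that $j\in J\setminus I$. For $S\ni j$, the set
\[ E_S=\{t_j\mid t\in T_S,\ t_i=h_i\text{ for all }i\in S\cap I\} \]
is a coset in $H_j(k)$, and it decreases as $S$ grows. By compactness the $E_S$ have a common point $h_j$. Then $(h,h_j)$ is extendable, a contradiction. Thus $I=J$.
\end{proof}

\begin{proposition}\label{unique}
If all $H_j$ are compact, then any two compatible splitting fields of $(H_j,a_j)_{j\in J}$ are isomorphic.
\end{proposition}

\begin{proof}
Let the fields be $L_b$ and $L_{\tilde b}$. By Lemma \ref{compat}, the set $T_S=\{h\in H_S(k)\mid b_Sh=\tilde b_S\}$ is nonempty. It is a coset of the group of $k$-points of the stabilizer of $b_S$. Lemma \ref{tych} gives $h$ with $bh=\tilde b$, and Proposition \ref{classify} applies.
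\end{proof}

It remains to decide when all groups are compact. A {\it bad family} on a connected group $N$ is a centred family of cosets $f_\alpha(N_\alpha(k))x_\alpha$ without a common point, in which every $N_\alpha$ is connected and every $f_\alpha:N_\alpha\to N$ is surjective.

\begin{lemma}\label{bad}
If $H$ is not compact, then some connected closed subgroup of $H$ carries a bad family.
\end{lemma}

\begin{proof}
Take an ultrafilter $\mathcal U$ on $H(k)$ containing a family of cosets without a common point. Every coset $f(N(k))x$ is a finite union of cosets of $f(N^\circ(k))$. If it lies in $\mathcal U$, then so does one of the latter.

Choose $C_0=f_0(N_0(k))x_0\in\mathcal U$ with $N_0$ connected and $N=f_0(N_0)$ of minimal dimension. After a translation, $x_0=1$. For each coset $C\in\mathcal U$, the set $C\cap C_0$ is a coset in $N(k)$. It therefore contains some $f_C(N_C(k))x_C\in\mathcal U$ with $N_C$ connected and $f_C(N_C)\subset N$. By minimality, $f_C(N_C)=N$. These cosets form a bad family on $N$.
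\end{proof}

\begin{lemma}\label{devissage}
If all $R_\ell$ and all abelian varieties in $\cC$ are compact, then all groups in $\cC$ are compact.
\end{lemma}

\begin{proof}
Closed subgroups of compact groups are compact. Moreover, if $\phi:H\to H''$ is a homomorphism and both $H''$ and $H'=\ker\phi$ are compact, then $H$ is compact. Indeed, take a centred family in $H(k)$, closed under finite intersections. Its image has a common point $\phi(x)$ with $x\in H(k)$. Its trace on $H'(k)x$ is then centred and so has a common point.

Every torus embeds in a product of groups $R_\ell$, so tori are compact. By Chevalley's theorem and Lemma \ref{bad}, it now suffices to exclude a bad family on a connected linear group $N$. Suppose that there is one. Note that if a connected group maps onto a linear group, then so does its largest connected linear subgroup.

Let $U$ be the unipotent radical of $N$. The unipotent radical of the linear part of $N_\alpha$ maps onto $U$. By the exponential map, it does so on $k$-points as well. Thus every member of the family is a union of fibres of $N(k)\to(N/U)(k)$, and the images form a bad family on $N/U$. So we may assume that $N$ is reductive.

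We pass to a $z$-extension. Write $N=(W\times Z)/\mu$, with $W$ semisimple and simply connected, $Z$ a torus, and $\mu$ finite and central. Embed $\mu$ in a product $R$ of groups $R_\ell$, and put $\tilde N=(W\times Z\times R)/\mu$, with $\mu$ embedded diagonally. The kernel of $\tilde N\to N$ is $R$. By Hilbert's Theorem 90, $\tilde N(k)\to N(k)$ is surjective. Hence the preimages of our cosets form a bad family on $\tilde N$. Further, $W$ is a normal subgroup of $\tilde N$, and $T=\tilde N/W$ is a torus.

Let $f:N'\to\tilde N$ be a surjection with $N'$ linear. By Levi's theorem, $\Lie(W)\to\Lie(\tilde N)$ lifts to a Lie algebra homomorphism $\Lie(W)\to\Lie(N')$. Since $W$ is simply connected, the inclusion $W\to\tilde N$ lifts to $N'$. Therefore $f(N'(k))\supset W(k)$.

Consequently, every member of the bad family on $\tilde N$ is a union of fibres of $\tilde N(k)\to T(k)$. The images in $T(k)$ are centred and have no common point. This contradicts the compactness of $T$.
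\end{proof}

\begin{lemma}\label{complete}
Let $k$ be bounded. All groups in $\cC$ are compact if and only if all $\ell^*$ are complete and $A(k)$ is complete for all abelian varieties $A\in\cC$.
\end{lemma}

\begin{proof}
For a commutative group $B$, an element of $\varprojlim B(k)/nB(k)$ is a centred family of cosets. So compactness of $B$ implies completeness of $B(k)$.

For the converse, by Lemmas \ref{bad} and \ref{devissage} it suffices to exclude a bad family on $B$, where $B$ is a torus or an abelian variety in $\cC$. Choose a surjection $q:R\to B$, with $R$ a product of groups $R_\ell$ in the first case and $R=B$ in the second. Then $R(k)$ is complete.

By Proposition \ref{serre}, $q(R(k))$ and all the groups $f_\alpha(N_\alpha(k))$ have finite index in $B(k)$. One of the finitely many translates of $q(R(k))$ meets every finite intersection of members of the family. After translating the family, we may assume that $q(R(k))$ itself does. The preimages in $R(k)$ then form a centred family of translates of subgroups of finite index.

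The groups $R(k)/nR(k)$ are finite, again by Proposition \ref{serre}. So these translates are the preimages of closed subsets of the profinite group $\varprojlim R(k)/nR(k)$. The closed subsets have a common point, and by completeness it comes from $R(k)$. This is a contradiction.
\end{proof}

\subsection{Necessity of the conditions}

We use generic equations. Let $K=k\langle u_i\mid i\in I\rangle$ be a field of rational functions in differential indeterminates. It is purely transcendental over the infinite field $k$, so it lies in an elementary extension $\Omega$ of $k$.

\begin{lemma}\label{generic}
Let $G$ be a connected algebraic group over $k$, let $e_1,\dots,e_r$ be a basis of $\Lie(G)$, and let $u_1,\dots,u_r$ be distinct indeterminates among the $u_i$. Give $K(G)$ the differentiation for which the generic point solves $(G,\sum u_ie_i)$. Then $K(G)$ has constants $k$. It is compatible if and only if $G(k)$ is dense in $G$.
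\end{lemma}

\begin{proof}
On $k(G)$ the differentiation is $\sum u_ie_i$, where the $e_i$ act as invariant derivations. Suppose that $\phi\in K(G)$ involves $u_i^{(m)}$ but no higher derivative of $u_i$. Then $\phi'$ has degree one in $u_i^{(m+1)}$, with coefficient $\partial\phi/\partial u_i^{(m)}\neq0$. So a constant lies in $k(G)$. It is then killed by all $e_i$, and so it lies in $k$.

If $G(k)$ is dense, then $K(G)$ is compatible by Lemma \ref{compat}(a). Conversely, if $K(G)$ is compatible, every nonempty open subset of $G$ has an $\Omega$-point, hence a $k$-point.
\end{proof}

\begin{proposition}\label{noexist}
{\rm (a)} If $k$ is unbounded, existence fails for a single module.\\
{\rm (b)} If $G$ is connected and $G(k)$ is not dense, existence fails for a single equation on $G$.
\end{proposition}

\begin{proof}
(a). Choose monic irreducible polynomials $f_1,f_2,\ldots\in k[X]$ of the same degree such that the fields $k[X]/(f_m)$ are pairwise non-isomorphic over $k$. Let $\Omega$ be a nonprincipal ultrapower of $k$ over $\mathbb N$. The $f_m$ define an irreducible polynomial $f\in\Omega[X]$. Let $K\subset\Omega$ be generated over $k$ by its coefficients.

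Choose a transcendence basis $t_1,\dots,t_r$ of $K/k$, and put $t_1'=1$ and $t_i'=1/(t_1+i)$ for $i\geq2$. The field $k(t_1,\dots,t_r)$ has constants $k$, being generated over $k(t_1)$ by independent logarithms. So has $K$, because $k$ is algebraically closed in $K$.

Regard the finite extension $M=K[X]/(f)$ as a differential module. Suppose that it has a compatible Picard--Vessiot field $L$. The constants of the differential ring $L\otimes_KM$ form a finite $k$-algebra $V$, and $L\otimes_kV\cong L[X]/(f)$ as $L$-algebras. Such an isomorphism thus exists over an elementary extension of $\Omega$, hence over $\Omega$. By \L o\'s's theorem, $V\cong k[X]/(f_m)$ for infinitely many $m$. This is a contradiction.

(b). Take the equation of Lemma \ref{generic}. The generic point of $G$ is a solution which generates a splitting field. By Proposition \ref{space}(iv), $P_b=G_K$ for some $b$, so $Y$ is a point. Hence $K(G)$ is the only splitting field, and it is not compatible.
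\end{proof}

\begin{proposition}\label{nounique}
Suppose that all connected groups in $\cC$ have dense $k$-points, and that some group in $\cC$ is not compact. Then unicity fails for a family of equations on groups in $\cC$.
\end{proposition}

\begin{proof}
By Lemma \ref{bad}, there is a bad family $C_\alpha=f_\alpha(N_\alpha(k))x_\alpha$ on a connected group $N$. Let $J$ consist of the indices $\alpha$ and one further index $0$. Put $H_0=N$ and $H_\alpha=N_\alpha$.

Choose linear sections $s_\alpha$ of the maps $df_\alpha$. Let $a_0\in K\otimes\Lie(N)$ and $v_\alpha\in K\otimes\ker df_\alpha$ be vectors whose coordinates are distinct differential indeterminates, which generate $K$ over $k$. Put $a_\alpha=s_\alpha(a_0)+v_\alpha$. For $S\ni0$, define subvarieties of $H_S$ by
\begin{align*}
F_S&=\{(x,(n_\alpha))\mid f_\alpha(n_\alpha)=x\text{ for all }\alpha\in S\setminus\{0\}\},\\
Q_S&=\{(x,(n_\alpha))\mid f_\alpha(n_\alpha)x_\alpha=x\text{ for all }\alpha\in S\setminus\{0\}\}.
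\end{align*}
Let $G_S$ be the identity component of the group $F_S$. The projections $G_{S'}\to G_S$ are surjective, since they are so on Lie algebras. In a suitable basis of $\Lie(G_S)$, the coordinates of $a_S$ are distinct indeterminates. By Lemma \ref{generic}, $L=\bigcup K(G_S)$ is a compatible splitting field. Its solutions $g_j$ satisfy $f_\alpha(g_\alpha)=g_0$.

Since the family is centred, $Q_S(k)\neq\emptyset$, and $Q_S=F_St$ for any $t\in Q_S(k)$. The sets $G_S(k)\backslash Q_S(k)$ are finite and nonempty, so their inverse limit is nonempty. We obtain components $Q_S^\circ=G_St_S$, with $t_S\in Q_S(k)$, which project onto one another.

Translation by $t_S$ identifies $K(Q_S^\circ)$ with $K(G_S)$. It thereby gives $K(Q_S^\circ)$ a differentiation for which the generic point is a solution. Hence $\tilde L=\bigcup K(Q_S^\circ)$ is a second compatible splitting field. Its solutions $\tilde g_j$ satisfy $f_\alpha(\tilde g_\alpha)x_\alpha=\tilde g_0$.

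An isomorphism $\tilde L\to L$ would send $\tilde g_j$ to $g_jh_j$ with $h_j\in H_j(k)$. The two relations would then give $f_\alpha(h_\alpha)x_\alpha=h_0$ for all $\alpha$. Thus $h_0$ would be a common point of the $C_\alpha$, which is impossible.
\end{proof}

\subsection{The final step}

{\it Theorem \ref{linear}.} Let $\cC$ be the class of linear groups, for which the density hypotheses hold. Part (1) follows from Propositions \ref{exist} and \ref{noexist}(a).

If all $R_\ell$ are compact, unicity holds by Lemma \ref{devissage} and Proposition \ref{unique}. Otherwise, Proposition \ref{nounique} gives two non-isomorphic compatible splitting fields. After embedding each $H_j$ in some ${\rm GL}_d$, these are Picard--Vessiot fields of one family of modules. This proves (2), and (3) follows by Lemma \ref{complete}.

\medskip\noindent
{\it Theorem \ref{general}.} Let $\cC$ be the class of all algebraic groups. The assertion on existence follows from Propositions \ref{exist} and \ref{noexist}. The assertion on unicity follows from Propositions \ref{unique} and \ref{nounique} and Lemma \ref{complete}.

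\medskip\noindent
{\it Theorem \ref{real}.} A real closed field $k$ is bounded and large. Let $B$ be a connected commutative algebraic group over $k$, written additively. The group $B(k(i))$ is divisible, so its image $D$ under the trace to $B(k)$ is divisible. As $D\supset2B(k)$, we get $nB(k)=D$ for all even $n$. Hence $B(k)$ is complete. This covers the groups $R_\ell$ and the abelian varieties. Now apply Theorem \ref{general}, with $\Omega$ the real closure of $(K,\tau)$.\hfill$\Box$

\section{Comments and Examples}

Artin and Schreier showed that the real closures of a field correspond to its orderings. Theorem \ref{real} gives the differential counterpart.

\begin{corollary}
Let $k$ be real closed. Restriction of orderings gives a bijection from the isomorphism classes of real Picard--Vessiot fields for the family of all differential modules over $K$ onto the set of orderings of $K$.
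\end{corollary}

\begin{proof}
Let $L$ be such a field and let $c\in K^*$. A nonzero solution $t\in L$ of $t'=\frac{c'}{2c}t$ satisfies $t^2=\lambda c$ with $\lambda\in k^*$. So $c$ or $-c$ is a square in $L$, and all orderings of $L$ have the same restriction to $K$. The map is therefore well defined. It is bijective by Theorem \ref{real}.
\end{proof}

The isomorphism in Theorem \ref{real} cannot be required to preserve given orderings. Take $K=k(z)$ and $L=K(t)$ with $t'=1/z$. An ordering of $K$ extends to $L$ with $t>K$, and also with $t<K$. No automorphism $t\mapsto t+c$ carries the first extension to the second.

\begin{examples}{\rm
For families of modules, existence and unicity are independent of each other.

(1). {\it Over $\mathbb{Q}_p$, existence holds and unicity fails.} The field is bounded. Take $K=\mathbb{Q}_p(z)$ and the equations $y'=y/n!$ for $n\geq1$. For a sequence $e=(e_n)$ of integers, put
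\[ L_e=K(t_1,t_2,\dots),\qquad t_n'=t_n/n!,\qquad t_{n+1}^{\,n+1}=p^{e_n}t_n, \]
with $t_1$ transcendental over $K$. This is a Picard--Vessiot field. As the union of the rational function fields $K(t_n)$, it is compatible with every $\Omega$, for instance with any $p$-adic closure of $K$.

An isomorphism $L_e\to L_{\tilde e}$ sends $t_n$ to $h_n\tilde t_n$ with $h_n\in\mathbb{Q}_p^*$. The valuations $v_n$ of the $h_n$ satisfy $(n+1)v_{n+1}=v_n+e_n-\tilde e_n$. Therefore $\sum_n n!\,(e_n-\tilde e_n)=-v_1$ in $\hat{\mathbb Z}$. So the class of $\sum_n n!\,e_n$ in $\hat{\mathbb Z}/\mathbb Z$ is an invariant of $L_e$, and it takes every value. Thus there are continuum many non-isomorphic compatible Picard--Vessiot fields, although every finite subfamily has only one. By Proposition \ref{exist}, the family of all modules over $\mathbb{Q}_p(z)$ also has at least continuum many.

(2). {\it Over a bounded $\aleph_1$-saturated field, both hold.} Completeness of $\ell^*$ only requires solving countably many definable congruences, any finite number of which are solvable. An example is a nonprincipal ultrapower of $\mathbb{Q}_p$ over $\mathbb N$. So unicity, unlike existence, is not determined by the first order theory of $k$.

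(3). {\it Over a nonprincipal ultrapower $k$ of $\mathbb{C}(t)$ over $\mathbb N$, unicity holds and existence fails.} This field is unbounded, $C_1$ and $\aleph_1$-saturated. By Lemma \ref{bad}, it suffices to exclude a bad family on a torus $T$.

Let $f:N\to T$ be surjective, with $N$ connected and linear, and put $T'=N/(\ker f)^\circ$. By Steinberg's theorem (\cite{Se}, III.2.3), $H^1(k,(\ker f)^\circ)$ is trivial, so $N(k)\to T'(k)$ is surjective. Up to isomorphism there are only countably many isogenies $T'\to T$. A centred family contains at most one coset of each subgroup. It is therefore a countable family of definable sets, and it has a common point by saturation.

(4). {\it Over $\mathbb Q$, both fail.} The field is unbounded. The countable group $\mathbb{Q}^*$ is not complete, so $R_{\mathbb Q}$ is not compact.}\hfill$\Box$
\end{examples}

The results of \S 2.3 do not involve a differentiation. They also extend the theorem of Deligne and Wibmer \cite{De,Wi} that torsors under affine group schemes over an algebraically closed field are trivial. By \cite{Wi}, Proposition 2.3, a torsor $X$ under an affine group scheme $G$ over any field is a directed inverse limit, with $G$-equivariant transition maps, of torsors $X_i$ under algebraic quotients $G_i$ of $G$.

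\begin{corollary}
Let $k$ satisfy the condition of Theorem {\rm \ref{linear}(2)}; for instance, let $k$ be real closed. If every $X_i$ has a $k$-point, then $X$ has a $k$-point.
\end{corollary}

\begin{proof}
Identify each $X_i$ with $G_i$ by means of a $k$-point. For a finite set $S$ of indices, let $T_S\subset\prod_{i\in S}G_i(k)$ consist of the tuples which respect the transition maps. This set is nonempty because the system is directed. It is a translate of the group of $k$-points of a closed subgroup, hence a coset. Lemmas \ref{devissage} and \ref{tych} give a point of $\varprojlim X_i(k)=X(k)$.
\end{proof}

\end{document}
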